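\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{{\mathcal M}_\xi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\nch}{\widetilde{\operatorname{ch}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Orbifold quantum cohomology of moduli spaces]{Orbifold quantum
cohomology of moduli spaces of projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every prime $n$, we determine the small orbifold quantum cohomology
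ring of the moduli spaces of topologically nontrivial stable
$\mathrm{PGL}(n,\C)$--bundles on a curve of genus at least two, in terms
of its untwisted sector. The main step, valid for every coprime rank and
degree, is an exact formula for quantum multiplication by the first Chern
class on the sectors that are Prym varieties. In rank two we also give a
closed formula for the invariants with three twisted insertions.
\end{abstract}

\maketitle

\section{Introduction}

Chen and Ruan attached to a compact orbifold a quantum cohomology ring,
whose structure constants count orbifold rational curves \cite{CR2},
\cite{AGV}. Keeping only the constant curves gives the Chen--Ruan ring
\cite{CR1}. Biswas and Poddar computed the latter for moduli spaces of
projective bundles on a curve, first in rank two \cite{BP1} and then in
prime rank \cite{BP2}; for parabolic versions see \cite{BDS}, \cite{BCD}.
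In rank two, the untwisted part of the quantum ring was found by Mu\~noz
\cite{Mu1}, and the orbifold quantum ring has been studied by Das, Jiang
and Tseng \cite{DJT}. In higher rank we know of no computation of a
twisted invariant of positive degree. Here we take curves of all degrees
into account, for every prime rank.

Let $X$ be a smooth connected complex projective curve of genus $g\geq 2$.
Fix $n\geq 2$ and a line bundle $\xi$ on $X$ of degree $d$ coprime to $n$.
The moduli space $\M$ of stable vector bundles of rank $n$ and determinant
$\xi$ is a Fano manifold of dimension $(n^2-1)(g-1)$. Its first Chern class
is $2\alpha$, where $\alpha$ is the ample generator of $H^2(\M,\Z)$
\cite{Ra}. The group
$$
\Gamma\,:=\,\Pic^0(X)[n]\,\cong\,(\Z/n\Z)^{2g}
$$
acts on $\M$ by tensor product, and $[\M/\Gamma]$ is the moduli orbifold of
stable $\mathrm{PGL}(n,\C)$--bundles of topological type $d$. Let
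$\cS(L)\subset\M$ be the fixed point set of $L\in\Gamma$, and put
$H_L:=H^*(\cS(L),\C)$. The orbifold quantum cohomology ring is
$$
A\,=\,\bigoplus_{L\in\Gamma}H_L^\Gamma
$$
with the product $*$ recalled in Section \ref{s2}. We set the quantum
parameter equal to one; it can be restored from the grading. The summand
for $L=\cO_X$ is the small quantum cohomology ring $R$ of $\M$.

Suppose that $L$ has order $n$. It defines a cyclic covering
$Y\longrightarrow X$ with a generator $\sigma$ of the Galois group, and
$\cS(L)$ is a translate of the Prym variety. Let $\theta\in H^2(\cS(L),\Q)$
be the restriction of the theta class of $\Pic(Y)$. Let $\Lambda$ be the
Pontryagin product with the curve $y\longmapsto\sigma y-y$; it is an
operator of degree $-2$ on $H_L$. Fix an integer $e$ with
$ed\equiv-1 \pmod n$. For $m=(m_1,\dots,m_{n-1})$ with $0\leq m_j\leq 2g-2$,
let $c(m)\in\{0,\dots,n-1\}$ be the residue of $\sum_j jm_j$ modulo $n$, and
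put $\epsilon(m):=\exp(\pi\sqrt{-1}\,e\,c(m)/n)$.

\begin{theorem}\label{thm1}
Let $n\geq2$ be arbitrary, and let $L\in\Gamma$ have order $n$. Then
$$
\alpha*x\,=\,n\,\theta\wedge x+n\,\sigma^e\Lambda(x)
$$
for all $x\in H_L$. There is a decomposition $H_L=\bigoplus_m W_m$, with
$\dim W_m=\prod_j\binom{2g-2}{m_j}$, such that $\alpha$ acts on $W_m$ as
the scalar
\begin{equation}\label{eig}
2n\,\epsilon(m)\sum_{j=1}^{n-1}(m_j-g+1)\sin\frac{\pi j}{n}\,.
\end{equation}
\end{theorem}

For prime $n$ this covers every twisted sector, and it leads to the ring
structure. Write $R=\prod_\lambda R_\lambda$ as a product of local
supercommutative algebras, indexed by the characters
$\lambda:R\longrightarrow\C$. Let $1_\lambda$ be the unit of $R_\lambda$, and
put
$$
\chi_\lambda\,:=\,\dim R_\lambda^{\rm even}-\dim R_\lambda^{\rm odd}\,.
$$
Define $s_\lambda\in R_\lambda$ by $\int_{\M}r\wedge s_\lambda=\lambda(r)$ for
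all $r\in R$; it spans the socle of $R_\lambda$. Let $a_2\in H^4(\M,\Q)$ be
the tautological class defined in \eqref{gen}. Call $\lambda$
\emph{neutral} if
\begin{itemize}
\item $n=2$ and $\chi_\lambda>0$, or
\item $n$ is odd, $\chi_\lambda\neq0$ and $\lambda(a_2)$ is real.
\end{itemize}

\begin{theorem}\label{thm2}
Let $n$ be prime. Then $A=\prod_\lambda A_\lambda$, where
$A_\lambda:=1_\lambda*A$ is as follows.
\begin{enumerate}
\item[a)] If $\lambda$ is not neutral, then $A_\lambda=R_\lambda$.
\item[b)] If $\lambda$ is neutral and $R_\lambda=\C$, then $A_\lambda$ is
isomorphic to the group algebra $\C[\Gamma]$.
\item[c)] If $\lambda$ is neutral and $R_\lambda\neq\C$, then
$$
A_\lambda\,=\,R_\lambda\oplus\bigoplus_{L\neq\cO_X}H_{L,\lambda}\,,
$$
where $H_{L,\lambda}:=1_\lambda*H_L$ has dimension $|\chi_\lambda|$, and is
even or odd according as $\chi_\lambda$ is positive or negative. For
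$r\in R_\lambda$, $x\in H_{L,\lambda}$ and $y\in H_{L',\lambda}$, with $L$ and
$L'$ nontrivial,
$$
r*x=\lambda(r)\,x\,,\qquad
x*y=\begin{cases}\big(\int_{\cS(L)}x\wedge y\big)\,s_\lambda
&\text{if } L'=L^{-1},\\ 0&\text{otherwise.}\end{cases}
$$
The integral is a perfect pairing between $H_{L,\lambda}$ and
$H_{L^{-1},\lambda}$.
\end{enumerate}
In particular, the pair $(R,a_2)$ determines the $\Gamma$--graded algebra
$A$ up to isomorphism.
\end{theorem}

For $n=2$ the ring $R$ is known \cite{Mu1}, so the answer is explicit. In
that case we also evaluate the structure constants
$\langle x_1,x_2,x_3\rangle=\int_{\cS(L_3)}(x_1*x_2)\wedge x_3$ between
twisted sectors.

\begin{theorem}\label{thm3}
Let $n=2$. Let $L_1,L_2,L_3\in\Gamma$ be nontrivial with trivial product,
and let $w\in\{\pm1\}$ be the Weil pairing of $L_1$ and $L_2$. For
$x_i\in H^{2k_i}(\cS(L_i),\C)$,
$$
\langle x_1,x_2,x_3\rangle\,=\,
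\begin{cases}\displaystyle 4^{g-1}\prod_{i=1}^3\int_{\cS(L_i)}
x_i\wedge\exp(\alpha/4)&\text{if }(-1)^{k_1+k_2+k_3}=-w,\\
0&\text{otherwise.}\end{cases}
$$
\end{theorem}

The case $k_1=k_2=k_3=0$ is the product of twisted sectors found in
\cite{BP1}. We do not use \cite{DJT}, and we have not compared its
presentation with ours. We do not compute $R$ itself for $n\geq3$, and for
composite $n$ we do not treat the sectors with $L$ of order less than $n$.

The geometric point of the proof is a bound on how far an orbifold rational
curve can travel. If it has degree $k$, its two ends in $\cS(L)$ differ by a
divisor that moves in a family of dimension at most $k$. The expected
dimension of this family is $2k-1$. Hence only $k\leq 1$ contributes to
multiplication by $\alpha$, and the relevant curves of degree one turn out to
be Hecke curves in the sense of Narasimhan and Ramanan \cite{NR2}. The method
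of studying a rational curve in $\M$ through the generic splitting type of a
bundle on $X\times\PP^1$ is taken from Sun \cite{Su}. Theorem \ref{thm2} also
uses Looijenga's theorem on the monodromy of Prym varieties \cite{Lo} and the
trace axiom for global quotients \cite{JKK}, \cite{Pe}.

\section{The quantum product}\label{s2}

Cohomology has complex coefficients unless stated otherwise.

For a vector bundle $\cE$ of rank $n$, put
$\nch(\cE):=\operatorname{ch}(\cE)\exp(-c_1(\cE)/n)$. This is unchanged when
$\cE$ is tensored by a line bundle. For a universal bundle $\mathcal U$ on
$X\times\M$ and a point $x_0\in X$, define
\begin{equation}\label{gen}
a_k:=\nch_k(\mathcal U)|_{\{x_0\}\times\M}\,,\qquad
f_k:=\int_X\nch_k(\mathcal U)\,.
\end{equation}
The Grothendieck--Riemann--Roch theorem for $\mathcal End(\mathcal U)$ gives
$\alpha=-nf_2$. The classes $a_k$ and $f_k$, together with the odd K\"unneth
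components of the $\nch_k(\mathcal U)$, generate $H^*(\M)$
\cite[Theorem 9.11]{AB}. In particular $\Gamma$ acts trivially on $H^*(\M)$.
By induction on the degree, the same classes generate the quantum ring $R$.

We use the form of the quantum product which is defined before taking
invariants. It is due to Fantechi and G\"ottsche \cite{FG} in degree zero,
and to Jarvis, Kaufmann and Kimura \cite{JKK} and Petersen \cite[\S4]{Pe} in
general. For $x\in H_L$ and $y\in H_{L^{-1}}$, put
$\langle x,y\rangle:=\int_{\cS(L)}x\wedge y$.

Let $L_1,L_2,L_3\in\Gamma$ have trivial product, and let $\Gamma'$ be the
subgroup they generate. Let $\Sigma\longrightarrow\PP^1$ be the connected
$\Gamma'$--covering with monodromies $L_1,L_2,L_3$ at $0,\infty,1$, with one
marked point over each of these three points, chosen as in \cite{JKK}. Our
convention is that $L_i$ acts on the tangent line at the $i$-th marked point
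by $\exp(2\pi\sqrt{-1}/\text{order}(L_i))$. Let $\cK_k(L_1,L_2,L_3)$ be the
stack of $\Gamma'$--equivariant stable maps $u$ to $\M$ with
$\deg u^*\alpha=k\,|\Gamma'|$, whose domain is a pointed admissible covering
with stabilization $\Sigma$. It is proper, and it has a virtual class of
dimension
\begin{equation}\label{vdim}
2k+\dim\M-\iota(L_1)-\iota(L_2)-\iota(L_3)\,.
\end{equation}
Here $\iota$ is the degree shift, which satisfies
$\iota(L)+\iota(L^{-1})=\operatorname{codim}\cS(L)$. The equivariant morphisms
$u:\Sigma\longrightarrow\M$ form an open subscheme, with tangent and
obstruction spaces $H^i(\Sigma,u^*T\M)^{\Gamma'}$ for $i=0,1$. The product on
$\bigoplus_L H_L$ is defined by
$$
\langle x_1*x_2,x_3\rangle=\langle x_1,x_2,x_3\rangle:=\sum_k
\int_{[\cK_k(L_1,L_2,L_3)]^{\rm vir}}\ev_1^*x_1\wedge\ev_2^*x_2\wedge\ev_3^*x_3
$$
for $x_i\in H_{L_i}$. The sum is finite by \eqref{vdim}. The result is a
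$\Gamma$--Frobenius superalgebra, and we need the following properties of it.
\begin{enumerate}
\item[(F1)] The product is associative, and
$\langle x*y,z\rangle=\langle x,y*z\rangle$. The term with $k=0$ in the action
of $R$ on $H_L$ is the cup product.
\item[(F2)] The subalgebra $A$ of $\Gamma$--invariants is supercommutative.
It is the small quantum cohomology ring of $[\M/\Gamma]$.
\item[(F3)] The product is locally constant in families of curves, and is
natural for isomorphisms of the pair $(\M,\Gamma)$.
\item[(F4)] For $r\in R$ and $L\in\Gamma$, multiplication by $r$ has the same
supertrace on $H_L$ as on $R$.
\end{enumerate}
Property (F4) is the trace axiom for the pair $(L,\cO_X)$, combined with the
triviality of the action of $L$ on $R$. It expresses a genus one invariant in
two ways, by degenerating an elliptic curve carrying a covering with
holonomies $L$ and $\cO_X$ along either of its two circles.

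\section{The fixed point sets}\label{s3}

In Sections \ref{s3}--\ref{s5}, the rank $n$ is arbitrary and $L$ has order
$n$. Put $\zeta:=\exp(2\pi\sqrt{-1}/n)$, trivialize $L^{\otimes n}$, and let
$$
\gamma\,:\,Y:=\{y\in L\mid y^{\otimes n}=1\}\,\longrightarrow\,X
$$
be the projection. The curve $Y$ is connected. Let $\sigma$ be multiplication
by $\zeta^{-1}$ on $Y$. It acts on $\Pic(Y)$, which we write additively, and on
cohomology, in both cases by push-forward.

The functor $\gamma_*$ identifies line bundles $\eta$ on $Y$ with pairs
$(E,\Phi)$, where $E$ has rank $n$ and $\Phi:E\longrightarrow E\otimes L$
satisfies $\Phi^n=1$ \cite[\S3]{BNR}. Here $\Phi$ acts on the summand $\eta_y$
of $E_{\gamma(y)}$ as multiplication by $y$. Multiplying $\Phi$ by an $n$-th
root of unity replaces $\eta$ by a Galois conjugate.

The $\eta$ with $\det\gamma_*\eta=\xi$ form a fiber $P\subset\Pic^d(Y)$ of the
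norm map. The kernel of the norm map has $n$ connected components, namely
$(\sigma-1)\Pic^i(Y)$ for $i\in\Z/n\Z$; see \cite{NR1} and \cite[\S7]{HT}. The
identity component is the Prym variety, of dimension $(n-1)(g-1)$. Fix a
component $S$ of $P$, and identify the cohomologies of all components by
translation.

Identify $H^1(\Pic^d(Y))$ with $H^1(Y)$ by the Abel--Jacobi map. Restriction
to $S$ kills the $\sigma$--invariant part, and gives
$$
V\,:=\,H^1(S)\,=\,\bigoplus_{j=1}^{n-1}V_j\,,\qquad
H^*(S)\,=\,\bigwedge V\,,
$$
where $V_j\subset H^1(Y)$ is the $\zeta^j$--eigenspace of $\sigma$. It has
dimension $2g-2$. The intersection form $\omega$ of $Y$ pairs $V_j$ perfectly
with $V_{n-j}$. Choose a symplectic basis $\{v_a,w_a\}$ of $V$ with
$v_a\in V_{j(a)}$, $w_a\in V_{n-j(a)}$ and $\omega(v_a,w_a)=1$. Then
$\theta=\sum_a v_a\wedge w_a$.

Let $\mathcal P$ be a Poincar\'e bundle on $Y\times S$, trivial on
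$\{y_0\}\times S$. Then
\begin{equation}\label{B}
c_1(\mathcal P)=d[y_0]+B\,,\qquad B\in H^1(Y)\otimes H^1(S)\,,\qquad
B^2=-2[y_0]\theta\,,
\end{equation}
and $v\longmapsto\int_YB\wedge v$ is, up to an overall sign, the above map
$H^1(Y)\longrightarrow V$ \cite[Ch.~VIII, \S2]{ACGH}. The first two parts of
the next lemma are well known \cite{NR1}, \cite{HT}.

\begin{lemma}\label{fix}
\begin{enumerate}
\item The map $\gamma_*:S\longrightarrow\cS(L)$ is an isomorphism.
\item $H_L^\Gamma$ is the subspace of $\bigwedge V$ fixed by $\sigma$.
\item On $S$ we have $\alpha=n\theta$ and $a_2=f_3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta\in P$, the pullback of $\gamma_*\eta$ to $Y$ is a direct sum of line
bundles of degree $d$. So $\gamma_*\eta$ is semistable, hence stable. Since
stable bundles are simple, $P\longrightarrow\cS(L)$ is surjective and its
fibers are the Galois orbits. As $\sigma\eta-\eta\in(\sigma-1)\Pic^d(Y)$, the
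automorphism $\sigma$ shifts the components of $P$ by $d\in\Z/n\Z$. Thus the
Galois group permutes them simply transitively. Hence
$S\longrightarrow\cS(L)$ is a bijective morphism of smooth varieties, which
proves (1).

An element $L'\in\Gamma$ acts on $S$ as translation by $\gamma^*L'$, followed
by the power of $\sigma$ that returns to $S$. Since $\Pic^0(Y)$ is the sum of
$\gamma^*\Pic^0(X)$ and the Prym variety, $\gamma^*\Gamma$ meets every
component of the kernel of the norm. So all powers of $\sigma$ occur, which
proves (2).

The norm is constant on $S$, so $\gamma_*B=0$ and
$c_1(\gamma_*\mathcal P)=d[x_0]$. As $\gamma$ is unramified,
\begin{equation}\label{chP}
\nch(\gamma_*\mathcal P)\,=\,\gamma_*\exp(B)\,=\,n-[x_0]\theta\,.
\end{equation}
This proves (3).
\end{proof}

For $n=2$, our value of $\alpha|_S$ is twice the one that follows from
\cite[Proposition 6.1]{BP1}. It can be checked for $g=2$, where $\M$ is an
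intersection of two quadrics in $\PP^5$ and $\cS(L)$ is an elliptic quartic
curve.

Let $p:S\times Y\longrightarrow S$ be the projection, and put
\begin{equation}\label{mu}
t(\eta,y):=\eta+\sigma y-y\,,\qquad \mu(\eta,y):=\sigma^e\,t(\eta,y)\,.
\end{equation}
The map $t$ shifts the component by $1$, and $\sigma^e$ shifts it by
$ed\equiv-1$. So $\mu$ takes values in $S$. By definition $\Lambda=t_*p^*$,
and hence $\mu_*p^*=\sigma^e\Lambda$. For $v\in V$ we have
\begin{equation}\label{tv}
t^*v\,=\,v\otimes1+1\otimes(\sigma^*-1)v\,\in\,H^1(S\times Y)\,.
\end{equation}

\begin{lemma}\label{fock}
Put $b_j:=2\sin(\pi j/n)$. Then
$\Lambda=\sum_ab_{j(a)}^2\,\partial_{w_a}\partial_{v_a}$. There is a
decomposition $\bigwedge V=\bigoplus_mW_m$ with the following properties.
\begin{enumerate}
\item $W_m$ has dimension $\prod_j\binom{2g-2}{m_j}$ and parity
$\sum_jm_j$, and $\sigma$ acts on it by $\zeta^{c(m)}$.
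\item $n(\theta+\sigma^e\Lambda)$ acts on $W_m$ by the scalar \eqref{eig}.
\item For the torus that scales each $v_a$ and inversely scales $w_a$, the
space $W_m$ has the same weights as $\bigotimes_j\bigwedge^{m_j}V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A change of variables gives $t_*p^*=p_*t_-^*$, where
$t_-(\eta,y)=\eta-\sigma y+y$. Expand the pullback of a product of elements
of $V$ as in \eqref{tv}. Integration over $Y$ keeps the terms with exactly two
factors from $H^1(Y)$. So $\Lambda$ is contraction with the form
$\omega((\sigma^*-1)v,(\sigma^*-1)w)$, which equals $b_j^2\,\omega(v,w)$ on
$V_j\times V_{n-j}$. This is the stated formula.

Both $\theta$ and $\Lambda$ commute with $\sigma$. On the
$\zeta^c$--eigenspace of $\sigma$ we have
$\theta+\sigma^e\Lambda=\theta+\epsilon^2\Lambda$, where
$\epsilon=\exp(\pi\sqrt{-1}\,ec/n)$. The latter is a sum of even operators,
one on each factor of $\bigwedge V=\bigotimes_a\bigwedge\langle v_a,w_a\rangle$.
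With $b=b_{j(a)}$, the operator on the $a$-th factor has eigenvectors
$$
v_a\wedge w_a-\epsilon b\,,\qquad v_a\,,\qquad w_a\,,\qquad
v_a\wedge w_a+\epsilon b\,.
$$
Label them by the subsets $\emptyset$, $\{v_a\}$, $\{w_a\}$, $\{v_a,w_a\}$.
The one labelled by $I$ has eigenvalue $\epsilon b(|I|-1)$. Its parity, its
$\sigma$--eigenvalue and its torus weight are those of the monomial $I$.

Products of these vectors are labelled by subsets of the basis of $V$. Let
$W_m$ be spanned by the products, formed with $\epsilon=\epsilon(m)$, whose
label has $m_j$ elements in $V_j$ for every $j$. The $W_m$ with $c(m)=c$
decompose the $\zeta^c$--eigenspace of $\sigma$, and (1)--(3) follow.
\end{proof}

\section{Equivariant rational curves}\label{s4}

A morphism $u:\PP^1\longrightarrow\M$ will be called \emph{$L$--equivariant}
if $u(\zeta z)=u(z)\otimes L$ for all $z$. We first construct examples.

Take $(\eta,y)\in S\times Y$, and put $x:=\gamma(y)$ and
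$F:=\gamma_*(\eta(-y))$. The fiber $F(x)_x$ is a direct sum of lines indexed
by $\gamma^{-1}(x)$. Those indexed by $y$ and $\sigma y$ are
$$
\ell_0\,=\,\eta_y\,,\qquad \ell_1\,=\,\eta_{\sigma y}\otimes T_{\sigma y}Y\,.
$$
The inverse image in $F(x)$ of a line in $\ell_0\oplus\ell_1$ is a vector
bundle with determinant $\xi$. The lines $\ell_0$ and $\ell_1$ give
$\gamma_*\eta$ and $\gamma_*t(\eta,y)=\gamma_*\mu(\eta,y)$. For nonzero
$u_i\in\ell_i$, the lines spanned by $u_0+zu_1$ give a family $E_z$,
$z\in\PP^1$. We call it a \emph{Hecke family} over $(\eta,y)$. The
isomorphism $F\longrightarrow F\otimes L$ sends $u_0+\zeta zu_1$ to
$(u_0+zu_1)\otimes y$, so $E_{\zeta z}\cong E_z\otimes L$.

Letting $(\eta,y)$ vary, we get a $\PP^1$--bundle
$$
\pi\,:\,\cH:=\PP(\ell_0\oplus\ell_1)\,\longrightarrow\,S\times Y
$$
and a vector bundle $\cE_\cH$ on $X\times\cH$. We use it in place of
$\mathcal U$ in \eqref{gen} to define classes $\alpha$, $a_2$ and $f_3$ on
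$\cH$.

\begin{lemma}\label{push}
We have $\pi_*\alpha=n$, $\pi_*a_2=-n[y_0]$ and
$\pi_*f_3=-\frac12(B+\sigma^*B)$, where $\sigma$ acts on the factor $Y$ only.
\end{lemma}

\begin{proof}
Let $i:\cH\longrightarrow X\times\cH$ be the graph of $\gamma(y)$. Its normal
bundle has first Chern class $\tau:=c_1(TY)$. Both $\cE_\cH$ and
$\gamma_*\mathcal P$ contain the family $F$, with quotients $i_*\cO(-1)$ and
$i_*\ell_0$ respectively. Subtracting $d[y_0]+\tau/2$ from the first Chern
classes of $\cO(-1)$, $\ell_0$ and $\ell_1$ gives classes
$$
h\,,\qquad h_0=B-\tau/2\,,\qquad h_1=\sigma^*B+\tau/2\,.
$$
By \eqref{chP} and the Grothendieck--Riemann--Roch theorem for $i$,
$$
\nch(\cE_\cH)\,=\,n-[x_0]\theta+i_*(\exp h-\exp h_0)\,.
$$
Now $\pi_*h=-1$, and $(h-h_0)(h-h_1)=0$ gives $\pi_*h^2=-(h_0+h_1)$. Since
$\gamma^*[x_0]=n[y_0]$, the three formulas follow.
\end{proof}

\begin{proposition}\label{key}
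Let $u:\PP^1\longrightarrow\M$ be $L$--equivariant, and write
$u(0)=\gamma_*\eta$ with $\eta\in P$.
\begin{enumerate}
\item $\deg u^*\alpha=nk$ for an integer $k\geq0$.
\item There are effective divisors $D$ and $D'$ on $Y$, of degree at most $k$,
such that $\gamma_*D=\gamma_*D'$ and $u(\infty)=\gamma_*(\eta+D'-D)$.
\item If $k=1$ and $\eta\in S$, then $u$ is given by a Hecke family over
$(\eta,y)$, for a unique $y$ and a unique point $[u_0+u_1]$ of $\cH$.
\item $H^1(\PP^1,u^*T\M)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cE$ be the pullback of $\mathcal U$ to $X\times\PP^1$, and let $p_X$ be
the projection to $X$. Tensor $\cE$ by a line bundle from $\PP^1$ so that, for
general $x$, the largest summand of $\cE|_{\{x\}\times\PP^1}$ has degree zero.
Then $F:=p_{X*}\cE$ is a vector bundle whose rank $r$ is the number of these
summands. Thus $1\leq r\leq n$.

Put $\rho(x,z):=(x,\zeta z)$. The families $\rho^*\cE$ and $\cE\otimes L$
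define the same map to $\M$. So they differ by a line bundle on $\PP^1$, which
is trivial because they have the same first Chern class. Choose an isomorphism
$\Phi:\rho^*\cE\longrightarrow\cE\otimes L$. Its $n$-fold composite is a
scalar, and we normalize $\Phi$ so that this scalar is $1$ and the restriction
to $z=0$ corresponds to $\eta$.

Now $\Phi$ induces an isomorphism $F\longrightarrow F\otimes L$. Taking
determinants, $L^{\otimes r}$ is trivial. Hence $r=n$, which means that
\begin{equation}\label{triv}
\cE|_{\{x\}\times\PP^1}\ \text{ is trivial for general } x\,.
\end{equation}
By Serre duality, $H^1(\PP^1,u^*T\M)$ is dual to
$H^0(X\times\PP^1,\operatorname{ad}(\cE)\otimes K_{X\times\PP^1})$. This
vanishes by \eqref{triv}, which proves (4).

By \eqref{triv}, $\det\cE$ is pulled back from $X$. Hence $c_1(\cE)^2=0$ and
$\deg u^*\alpha=nk$ with $k=c_2(\cE)$. This proves (1).

The determinant of the evaluation map $p_X^*F\longrightarrow\cE$ is a nonzero
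section of a line bundle pulled back from $X$. So its divisor is
$D_0\times\PP^1$ for an effective divisor $D_0$ on $X$, and
$\deg F=d-\deg D_0$. The Grothendieck--Riemann--Roch theorem gives
$\deg F-\operatorname{length}R^1p_{X*}\cE=d-k$. Therefore
\begin{equation}\label{bound}
\deg D_0+\operatorname{length}R^1p_{X*}\cE\,=\,k\,.
\end{equation}
Write $(F,\Phi)=\gamma_*\nu$. At $z=0$ and at $z=\infty$, the evaluation map
is injective, commutes with $\Phi$, and has determinant with divisor $D_0$.
Hence $\eta=\nu(D)$ and $u(\infty)=\gamma_*(\nu(D'))$, where $D$ and $D'$ are
effective and $\gamma_*D=\gamma_*D'=D_0$. With \eqref{bound}, this proves (2).

Let $k=1$. Then $D_0\neq0$, since otherwise $\cE=p_X^*F$ and $u$ is constant.
So $D_0$ is a point $x$, and $R^1p_{X*}\cE=0$. The evaluation map has corank
exactly one along $\{x\}\times\PP^1$. Thus $\cE/p_X^*F$ is a line subbundle of
$F(x)_x\otimes\cO_{\PP^1}$. It has no cohomology, so it is $\cO(-1)$, and it
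is spanned by $u_0+zu_1$ with $u_0,u_1$ linearly independent. By equivariance,
$\Phi(u_0+\zeta zu_1)=(u_0+zu_1)\otimes y$ for some $y\in L_x$. This says that
$u_0$ and $u_1$ are eigenvectors of $\Phi$ with eigenvalues $y$ and
$\sigma y$. So $\cE$ is a Hecke family over $(\eta,y)$. If $u$ is given by a
Hecke family to begin with, this construction returns its defining data. That
gives the uniqueness in (3).
\end{proof}

\begin{lemma}\label{stable}
If $\mu(\eta,y)\neq\eta$, then every member of a Hecke family over $(\eta,y)$
is stable.
\end{lemma}

\begin{proof}
The members at $0$ and $\infty$ are stable and not isomorphic. So the family
$\cE$ defines a rational map to $\M$, which extends to a nonconstant
$L$--equivariant morphism $u$. By Proposition \ref{key}(1),
$\deg u^*\alpha\geq n$. By Lemma \ref{push}, $-n\int\nch_2(\cE)=n$.

Suppose that some member is not stable, and therefore not semistable. By
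Langton's theorem \cite{La}, a nonempty finite sequence of elementary
modifications along destabilizing quotients of members turns $\cE$ into a
family of stable bundles. That family defines $u$. A modification along a
quotient of rank $r$ and degree $d'$ lowers $-n\int\nch_2$ by $rd-nd'>0$.
Hence $\deg u^*\alpha<n$, a contradiction.
\end{proof}

\section{Quantum multiplication on a Prym sector}\label{s5}

Write $\cK_k:=\cK_k(L,L^{-1},\cO_X)$. Here $\Sigma=\PP^1$, with $L$ acting by
$z\longmapsto\zeta z$ and with marked points $0,\infty,1$. By \eqref{vdim},
the virtual dimension is $\dim S+2k$. For $c\in H^{2r}(\M,\Q)$, the part of
degree $k$ of the operator $c*$ on $H_L$ is given by the correspondence
$$
Z_k(c):=(\ev_1,\ev_2)_*\big(\ev_3^*c\cap[\cK_k]^{\rm vir}\big)
\in H_{2(\dim S+2k-r)}(S\times S,\Q)\,.
$$
Let $\Delta\subset S\times S$ be the diagonal.

\begin{proposition}\label{cyc}
The stack $\cK_k$ is empty unless $k$ is an integer, and $Z_k(c)=0$ for $k>r$.
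If $c$ is one of $\alpha$, $a_2$, $f_3$, then
$$
Z_1(c)-(p,\mu)_*\big(\pi_*c\cap[S\times Y]\big)
$$
lies in the image of $H_*(\Delta,\Q)$.
\end{proposition}

\begin{proof}
The domain of a point of $\cK_k$ covers a tree of rational curves. The
covering is totally ramified over the first two marked points and over the
nodes separating them, and is unramified elsewhere. So the domain contains a
chain of invariant rational curves joining the first two marked points. Since
the action is balanced at the nodes, $L$ acts on each of them by
$z\longmapsto\zeta z$, with $z=0$ on the side of the first marked point. The
other components are permuted freely.

Apply Proposition \ref{key} to the successive components of the chain. We find
that $k$ is an integer, and that the image of $(\ev_1,\ev_2)$ consists of
pairs
$$
\big(\gamma_*\eta,\ \gamma_*(\eta+D'-D)\big)\,,\qquad
\gamma_*D=\gamma_*D'\,,\quad\deg D\leq k\,,
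$$
with $\eta\in S$ and $D,D'$ effective. Given $D$, there are finitely many
choices of $D'$. So this image has dimension at most $\dim S+k$. If $k>r$,
this is less than $\dim S+2k-r$, and $Z_k(c)=0$.

Put $U:=(S\times S)\setminus\Delta$. Let $\cK^\circ\subset\cK_1$ and
$\cH^\circ\subset\cH$ be the inverse images of $U$ under $(\ev_1,\ev_2)$ and
$(p,\mu)\circ\pi$. Both map properly to $U\times\M$, the second by Lemma
\ref{stable}.

For a point of $\cK^\circ$, some component of the chain is not contracted. It
carries the whole degree $n$, so it is given by a Hecke family, and all other
components are contracted. By stability, either there is no other component,
or there is exactly one, containing the third marked point and one of the first
two. Points of the second kind form a set of dimension $\dim S+1$. Points of
the first kind form an open subscheme, which is unobstructed by Proposition
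\ref{key}(4), and hence is smooth of dimension $\dim S+2$. By Proposition
\ref{key}(3) and Lemma \ref{stable}, the complement in $\cH^\circ$ of the
sections $\ell_0$ and $\ell_1$ maps bijectively, and therefore isomorphically,
onto this subscheme. The isomorphism is compatible with the maps to
$U\times\M$.

It follows that $[\cK^\circ]^{\rm vir}$ and $[\cH^\circ]$ have the same
push-forward to $U\times\M$. So the difference in the statement restricts to
zero in the Borel--Moore homology of $U$, and hence comes from $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{cyc} with $c=\alpha$ and $r=1$. Degree zero contributes
$n\theta$, by Lemma \ref{fix}(3). Degrees $k\geq2$ contribute nothing. Since
$H_{2\dim S+2}(\Delta)=0$, Lemma \ref{push} shows that degree one contributes
$n\mu_*p^*=n\sigma^e\Lambda$. The rest is Lemma \ref{fock}.
\end{proof}

Two more operators are needed to separate the spaces $W_m$. Let $\delta$ be
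the derivation of $\bigwedge V$ that acts on $V_j$ by
$\sqrt{-1}\,\sin(2\pi j/n)$.

\begin{proposition}\label{two}
There are $\kappa,\kappa'\in\Q$ and a sign such that, on $H_L$,
$$
a_2*\,=\,\kappa-n\sigma^e\,,\qquad f_3*\,=\,\kappa'\pm\sigma^e\delta\,.
$$
\end{proposition}

\begin{proof}
Let $c$ be $a_2$ or $f_3$. By Lemma \ref{fix}(3), $c*=T_1+T_2+\cdots$, where
the contribution $T_k$ of degree $k$ has cohomological degree $4-4k$. By
Proposition \ref{cyc}, $T_1$ differs by a rational scalar from
$x\longmapsto\sigma^et_*(\pi_*c\wedge p^*x)$. For $c=a_2$ this operator is
$-n\sigma^e$, by Lemma \ref{push}.

For $c=f_3$, the adjoint of $x\longmapsto t_*(\pi_*c\wedge p^*x)$ is
$$
x\,\longmapsto\,-\tfrac12\,p_*\big((B+\sigma^*B)\wedge t^*x\big)\,.
$$
Only the terms of $t^*x$ with exactly one factor from $H^1(Y)$ survive, so this
is a derivation. By \eqref{tv} and the property of $B$ stated after \eqref{B},
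it acts on $V$, up to sign, as
$$
\tfrac12\big(1+(\sigma^*)^{-1}\big)(\sigma^*-1)
\,=\,\tfrac12\big(\sigma^*-(\sigma^*)^{-1}\big)\,.
$$
Thus it is $\pm\delta$. As $\delta$ has trace zero on $V$, it is skew-adjoint
for the Poincar\'e pairing. So in both cases $T_1$ is the operator in the
statement.

The eigenvalues of $\delta$ on $V_j$ and $V_{n-j}$ are opposite, so $\delta$
commutes with $\theta$ and $\Lambda$. Hence $T_1$ commutes with $\alpha*$, by
Theorem \ref{thm1}. So does $c*$, by associativity, and therefore so does
$T_2+T_3+\cdots$. If this sum were nonzero, its first nonzero term would have
negative degree and would commute with $\theta$. That is impossible: $\theta$
is the raising operator of the Lefschetz $\mathfrak{sl}_2$--action, so
$\operatorname{ad}(\theta)$ is injective on the part of
$\operatorname{End}(H^*(S))$ of negative degree.
\end{proof}

\section{The quantum cohomology ring}\label{s6}

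From now on $n$ is prime, so the preceding results apply to every
$L\neq\cO_X$.

\begin{lemma}\label{sep}
The spaces $W_m$ are the joint eigenspaces of $\alpha$, $a_2$ and $f_3$ on
$H_L$.
\end{lemma}

\begin{proof}
By Lemma \ref{fock} and Proposition \ref{two}, the three classes act on $W_m$
by scalars. We must recover $m$ from them. For $n=2$, the number \eqref{eig}
is $4(m_1-g+1)$ for $m_1$ even and $4(\sqrt{-1})^e(m_1-g+1)$ for $m_1$ odd.
Since $e$ is odd, it determines $m_1$.

Let $n$ be odd. The eigenvalue of $a_2$ determines $c(m)$. Those of $f_3$ and
$\alpha$ then determine
$$
\sum_{j<n/2}(m_j-m_{n-j})\sin\frac{2\pi j}n\qquad\text{and}\qquad
\sum_{j<n/2}(m_j+m_{n-j})\sin\frac{\pi j}n\,.
$$
The sines in the first sum are linearly independent over $\Q$, because
$\zeta,\dots,\zeta^{n-1}$ are. The sines in the second sum are a permutation
of those in the first. So $m$ is determined.
\end{proof}

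Next we vary the curve. Changing $\xi$ within its degree does not change the
$\Gamma$--variety $\M$, so we may take $\xi=\cO_X(dx_0)$ and let $(X,x_0)$ move
in the moduli of pointed curves. After passing to a finite covering, we may
assume that the monodromy fixes $\Gamma$ pointwise, and that the curves $Y$ and
the components $S$ form families. The monodromy preserves the product by (F3).
It fixes the classes $a_k$ and $f_k$. Since characters of $R$ vanish on odd
classes, it fixes every $\lambda$ and every $1_\lambda$.

Define $G\subset\mathrm{GL}(V)$ to be $\mathrm{Sp}(V)$ if $n=2$, and
$\prod_{j<n/2}\mathrm{SL}(V_j)$, acting dually on the $V_{n-j}$, if $n$ is odd.
Looijenga determined the image of the lifted mapping classes acting on the Prym
homology of a cyclic unramified covering \cite[\S2]{Lo}. We need only the
following consequence: \emph{the identity component of the Zariski closure of
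the monodromy group in $\mathrm{GL}(V)$ contains $G$.} So every subspace of
$H_L=\bigwedge V$, and every operator on it, which is invariant under monodromy
is invariant under $G$.

\begin{proposition}\label{ss}
Let $L\neq\cO_X$, and let $\lambda$ be a character of $R$.
\begin{enumerate}
\item $H_{L,\lambda}$ lies in a single $W_m$, and is a multiplicity free
$G$--module.
\item $r*x=\lambda(r)x$ for all $r\in R$ and $x\in H_{L,\lambda}$.
\item $H_{L,\lambda}$ has dimension $|\chi_\lambda|$. It is even if
$\chi_\lambda>0$ and odd if $\chi_\lambda<0$.
\item $H_{L,\lambda}^\Gamma$ equals $H_{L,\lambda}$ if $\lambda$ is neutral,
and is zero otherwise.
\item The pairing between $H_{L,\lambda}$ and $H_{L^{-1},\lambda}$ is perfect,
and $x*y=\langle x,y\rangle s_\lambda$ for $x$ and $y$ in these spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{sep}, $H_{L,\lambda}$ lies in a single $W_m$, and each $W_m$ is
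preserved by $R$ and by $G$. By Lemma \ref{fock}(3), $W_m$ is isomorphic as a
$G$--module to $\bigwedge^{m_1}V$ if $n=2$, and to
$$
\bigotimes_{j<n/2}\Big(\bigwedge\nolimits^{m_j}V_j\otimes
\bigwedge\nolimits^{m_{n-j}}V_j^*\Big)
$$
if $n$ is odd. These modules are multiplicity free, by the Lefschetz
decomposition and by Pieri's rule respectively. This proves (1).

The odd generators of $R$ act as zero, because they preserve $W_m$, which has
a single parity. The generators $a_k$ and $f_k$ commute with $G$, so they act
by scalars on each irreducible summand of $W_m$. Hence $R$ acts on each such
summand through a character. This proves (2).

Apply (F4) to $r=1_\lambda$. It says that $H_{L,\lambda}$ has superdimension
$\chi_\lambda$. As it has a single parity, (3) follows.

Suppose that $0\neq H_{L,\lambda}\subset W_m$. By Lemmas \ref{fix}(2) and
\ref{fock}(1), it consists of invariants if $c(m)=0$, and has no nonzero
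invariants otherwise. For $n=2$, the condition $c(m)=0$ says that $W_m$ is
even. For odd $n$, it says that $\lambda(a_2)=\kappa-n\zeta^{ec(m)}$ is real.
This proves (4).

Multiplication by $1_\lambda$ is self-adjoint, so the pairing in (5) is
perfect. Finally, for $r\in R$,
$$
\langle r,x*y\rangle=\langle r*x,y\rangle=\lambda(r)\langle x,y\rangle\,.
$$
By the definition of $s_\lambda$, this proves (5).
\end{proof}

We now prove Theorem \ref{thm2}. The $1_\lambda$ are orthogonal central
idempotents of $A$ with sum $1$, so $A=\prod_\lambda A_\lambda$.

\subsection{Case $a)$}
This is Proposition \ref{ss}(4).

\subsection{Case $b)$}
Here $\chi_\lambda=1$, so $A_\lambda$ is the direct sum of the even lines
$H_{L,\lambda}$, $L\in\Gamma$. In particular it is commutative. Since
$s_\lambda$ is invertible in $R_\lambda=\C$, every nonzero element of
$H_{L,\lambda}$ is invertible, by Proposition \ref{ss}(5). For each member $L$
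of a basis of $\Gamma$, choose an element of $H_{L,\lambda}$ whose $n$-th power
is $1_\lambda$. These elements define an isomorphism
$\C[\Gamma]\longrightarrow A_\lambda$.

\subsection{Case $c)$}
Let $L_1$, $L_2$ and $L:=L_1\otimes L_2$ be nontrivial. In view of Proposition
\ref{ss}, it remains to prove that the subspace
$$
N\,:=\,H_{L_1,\lambda}*H_{L_2,\lambda}\,\subset\,H_{L,\lambda}
$$
spanned by the products is zero. Put
$N':=H_{L_2^{-1},\lambda}*H_{L_1^{-1},\lambda}\subset H_{L^{-1},\lambda}$. Both
$N$ and $N'$ are monodromy invariant subspaces of $H^*(\cS(L))$, hence
$G$--modules.

The element $s_\lambda$ annihilates the maximal ideal of $R_\lambda$, which is
nonzero. So $s_\lambda$ is not invertible, and $\lambda(s_\lambda)=0$. By
Proposition \ref{ss}(2), it acts as zero on all twisted sectors. For
$x_i\in H_{L_i,\lambda}$ and $y_i\in H_{L_i^{-1},\lambda}$ we get
$$
\langle x_1*x_2,\,y_2*y_1\rangle
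=\langle x_2,y_2\rangle\,\langle x_1,\,s_\lambda*y_1\rangle=0\,.
$$
Thus $N'$ is orthogonal to $N$, and so
\begin{equation}\label{perp}
N'\,\subset\,(H_{L,\lambda}/N)^*\quad\text{as $G$--modules.}
\end{equation}

By (F3) we may assume that $X$ is hyperelliptic, and that $x_0$ is fixed by the
hyperelliptic involution $\psi$. Pullback by $\psi$ is an automorphism of $\M$
which is compatible with inversion on $\Gamma$. It fixes $a_k$ and $f_k$, and
hence $\lambda$. So it carries $N$ onto $N'$.

A lift of $\psi$ to $Y$ conjugates $\sigma$ to $\sigma^{-1}$. Hence $\psi$ acts
on $V=H^1(\cS(L))$ by a symplectic map which interchanges $V_j$ and $V_{n-j}$.
Conjugation by this map preserves each factor of $G$, and takes its standard
representation to the dual one. It therefore takes every representation of $G$
to its dual. Consequently $N'\cong N^*$.

By \eqref{perp}, every irreducible summand of $N$ now occurs also in
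$H_{L,\lambda}/N$. Since $H_{L,\lambda}$ is multiplicity free, $N=0$. This
completes the proof of Theorem \ref{thm2}.\qed

\section{Three twisted insertions in rank two}

Let $n=2$, and put $l:=g-1=\dim\cS(L)$ for $L\neq\cO_X$. The even generators of
$R$ are $\alpha$ and $a_2$, and they act on each $W_m$ by scalars. So the
nonzero spaces $H_{L,\lambda}$ are exactly $W_0,\dots,W_{2l}$. The
corresponding values of $\lambda(\alpha)$ are the numbers $4(m-l)$ with $m$
even and $4\sqrt{-1}\,(m-l)$ with $m$ odd. These are the eigenvalues of
$\alpha$ on $R$ found by Mu\~noz \cite{Mu1}, \cite{Mu2}, which gives an
independent check of Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm3}]
On $\cS(L)$, the class $\vartheta:=\alpha/4=\theta/2$ is a principal
polarization \cite{Mum}, so $\int\vartheta^l=l!$. By the proof of Lemma
\ref{fock}, the lines $W_{2l}$ and $W_0$ are spanned by
$v^+_L:=\exp(\vartheta)$ and $v^-_L:=\exp(-\vartheta)$. We have
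$\langle v^\pm_L,v^\pm_L\rangle=(\pm2)^l$. The corresponding characters
$\lambda_\pm$ do not depend on $L$: by Proposition \ref{ss}(3), they are the
only ones with $\chi_\lambda\neq0$ and $\lambda(\alpha)=\pm4l$.

Every other $W_m$ has dimension greater than one, so its character has
$R_\lambda\neq\C$. By Theorem \ref{thm2}, only $\lambda_+$ and $\lambda_-$
contribute to $\langle x_1,x_2,x_3\rangle$. As the $W_m$ are mutually
orthogonal, there are constants $C_\pm$, depending on $L_1$ and $L_2$, such
that
\begin{equation}\label{Cpm}
\langle x_1,x_2,x_3\rangle\,=\,
C_+\prod_{i=1}^3\langle x_i,v^+_{L_i}\rangle
+C_-\prod_{i=1}^3\langle x_i,v^-_{L_i}\rangle\,.
\end{equation}
Fix a sign and write $v_i:=v^\pm_{L_i}$. Then
$\langle v_1*v_2,v_1*v_2\rangle=\langle v_1*v_1,v_2*v_2\rangle$, that is,
$$
C_\pm^2\,(\pm2)^{5l}\,=\,4^l\,\langle s_{\lambda_\pm},s_{\lambda_\pm}\rangle\,.
$$
Hence $C_+^2$ and $C_-^2$ are independent of $L_1$ and $L_2$.

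Here $\Sigma$ is $\PP^1$ with an action of $(\Z/2\Z)^2$, and the virtual
dimension \eqref{vdim} is $2k$. So $\langle1,1,1\rangle$ counts constant maps,
that is, points of $\cS(L_1)\cap\cS(L_2)$. There are $4^l$ of them if $w=-1$,
and none if $w=1$ \cite[Proposition 4.1]{BP1}. Thus
$$
C_++(-1)^lC_-\,=\,\begin{cases}4^l&\text{if }w=-1,\\0&\text{if }w=1.\end{cases}
$$
Both values of $w$ occur, since $g\geq2$. The second line shows that
$C_+^2=C_-^2$. The first then gives $C_+=(-1)^lC_-=4^l/2$ when $w=-1$. It
follows that $C_+=-(-1)^lC_-=\pm4^l/2$ when $w=1$.

To find the last sign, let $w=1$. By \eqref{Cpm},
$\langle\vartheta,1,1\rangle=2lC_+$. This invariant comes from $k=1/2$, that
is, from equivariant stable maps with $\deg u^*\alpha=2$. A component of the
domain other than $\Sigma$ has an orbit of size four or two. In the second case
it is $L_i$--equivariant for some $i$, and has even degree by Proposition
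\ref{key}(1). So an orbit of such components has total degree zero or at least
four. Hence they are all contracted, and by stability there are none. By
Proposition \ref{key}(4), the moduli space is unobstructed. It is therefore a
smooth complete curve, and its virtual class is its fundamental class. As
$\vartheta$ is ample, $\langle\vartheta,1,1\rangle\geq0$. So $C_+=4^l/2$.

In both cases $C_+=4^l/2$ and $C_-=-w(-1)^lC_+$. Since
$\langle x_i,v^-_{L_i}\rangle=(-1)^{l-k_i}\langle x_i,v^+_{L_i}\rangle$,
substitution in \eqref{Cpm} gives the theorem.
\end{proof}

\end{document}
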